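# A short proof of Püttmann's theorem on selfmaps of cohomogeneity one manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Püttmann constructed equivariant selfmaps of cohomogeneity one manifolds and computed their degrees and Lefschetz numbers by two separate counting arguments. We derive both results from one identity. On homology relative to the non-principal orbits, his map is the identity plus a multiple of the alternating sum over the Weyl group. The top dimension gives the degree, and the trace gives the Lefschetz number.

## 1. Introduction

Let a compact Lie group $G$ act isometrically on a closed connected oriented Riemannian manifold $M$, with orbit space a closed interval. Let $P=G/H$ be a principal orbit, and let $N_0,N_1$ be the non-principal orbits, of codimensions $c_0,c_1$. We assume that the Weyl group $W$ is finite. The group $G$ need not be connected, and $c_i=1$ is allowed.

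**Theorem** (Püttmann [Pü, Theorem 1]). *For every even integer $j$ and $k=j|W|/2+1$ there is a smooth equivariant map $\psi_k:M\to M$ such that:*

- *if $c_0$ and $c_1$ are both odd, then $\deg\psi_k=k$ and $L(\psi_k)=-j\chi(P)/2$;*
- *otherwise, $\deg\psi_k=1$ and $L(\psi_k)=\chi(M)$.*

**Previous proofs.** The only proof of the general theorem that I know is the original one. Later papers such as [PS] and [BA] quote its degree formula. After constructing $\psi_k$, Püttmann gives two independent arguments.

For the Lefschetz number, he perturbs $\psi_k$ by a generic element of $G$ and locates the fixed points with the Hopf–Samelson theorem [HS]. He then computes their indices and sums over the fixed orbits.

For the degree, he determines in four parity cases the orientations induced along a normal geodesic, and deduces a divisibility condition on $|W|$. He then counts the preimages of a regular value in each segment of the geodesic, separately for the two signs of $j$.

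The degrees of closely related maps of spheres, the isoparametric gradient maps, were computed by Peng and Tang [PT] with moving frames and by Ge and Xie [GX] by counting preimages.

**What is new.** We replace both of Püttmann's arguments by the following identity. Put $N=N_0\cup N_1$. Under a natural isomorphism $H_*(M,N)\cong H_{*-1}(P)$,

$$
(\psi_k)_*=\mathrm{id}+\frac j2\sum_{w\in W}\varepsilon(w)\,(r_w)_* ,\tag{$*$}
$$

where $\varepsilon$ is the sign character of $W$ and $r_w$ is right translation on $G/H$. The identity says that a geodesic path of length $k$ consists of one edge followed by $j/2$ full turns.

The proof needs no perturbation, no fixed point indices, no maximal tori and no count of preimages. It gives the single formula $L(\psi_k)=\chi(M)-\frac j2\chi(P)$, which also holds for nonorientable $M$. The complete proof is in Section 3. Section 4 is a supplement: it obtains Püttmann's refinement for odd $j$ in the same way and corrects one case of it.

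**Credit.** The maps $\psi_k$, the parametrization $\phi$ below, and the use of reflection in $N_i$ to compare orientations come from [Pü]. Filtering a $G$-space by orbit types to reduce Lefschetz numbers to right translations is a standard idea in equivariant Lefschetz theory [LL, Wr]. No result of these papers is used.

## 2. Standard facts

Scale the metric so that $M/G=[0,1]$. Let $\gamma:\mathbb R\to M$ be a unit speed geodesic perpendicular to the orbits, with $\gamma(0)\in N_0$ and $\gamma(1)\in N_1$. Take for $H$ the subgroup fixing $\gamma$ pointwise. By definition, $W\subset N_G(H)/H$ is the stabilizer of $\gamma(\mathbb R)$ modulo $H$.

We use the basic description of cohomogeneity one manifolds ([Mo], [AA], [GWZ, §1]), which is also the starting point of [Pü].

**(A)** The segment $\gamma([0,1])$ meets each orbit exactly once, and $\gamma(t)$ has isotropy group $H$ for $0<t<1$. The exponential map takes the normal vectors to $N_i$ of length less than $1$ diffeomorphically onto $M\setminus N_{1-i}$. In particular, the closed tubes $D_i$ of radius $\frac12$ about $N_i$ are disc bundles with common boundary $G\gamma(\frac12)$, which we identify with $P$.

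**(B)** Since $W$ is finite, $\gamma$ is a simple closed geodesic of length $|W|$. We regard it as the polygon $C=\mathbb R/|W|\mathbb Z$, with vertex set $V=\mathbb Z/|W|\mathbb Z$. The group $W$ is generated by the reflections $s_i(t)=2i-t$, $i=0,1$, and permutes the edges of $C$ simply transitively.

Put $\varepsilon(w)=1$ or $-1$ according as $w$ preserves or reverses the orientation of $C$.

Homology has rational coefficients. Besides excision and the cross product, we use three textbook facts about compact polyhedra.

- The Lefschetz number of a selfmap of a pair $(X,A)$ is additive: its value on $X$ is the sum of its values on $A$ and on $(X,A)$. This follows from the long exact sequence.
- A selfmap without fixed points has Lefschetz number $0$.
- The Euler characteristic is multiplicative in fibre bundles.

## 3. Proof of the theorem

### Step 1. The map

For $i=0,1$ consider the smooth equivariant map

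$$
M\setminus N_{1-i}\to M,\qquad \exp v\mapsto\exp(kv)\qquad(v\perp N_i,\ |v|<1).
$$

It fixes $N_i$ pointwise. It sends a point $g\gamma(t)$ of its domain, with $t\in[0,1]$, to $g\gamma(i+k(t-i))$. This equals $g\gamma(kt)$, because $k\equiv1 \bmod |W|$. So the two maps glue to a smooth equivariant map $\psi_k$ with

$$
\psi_k(g\gamma(t))=g\gamma(kt),\qquad \psi_k|_N=\mathrm{id}.
$$

The formula holds for all real $t$, since multiplication by $k$ commutes with $s_0$ and $s_1$ on $C$. Thus $\psi_k$ is Püttmann's map.

### Step 2. The identity $(*)$

Define $\phi:(C,V)\times P\to(M,N)$ and $r_w:P\to P$ by $\phi(t,gH)=g\gamma(t)$ and $r_w(gH)=gwH$. Then

$$
\psi_k(\phi(t,x))=\phi(kt,x),\qquad \phi(wt,x)=\phi(t,r_wx).\tag{1}
$$

Let $e_k\in H_1(C,V)$ be the class of the path $t\mapsto kt$, $0\le t\le1$, and put $e=e_1$.

By (A), $\phi$ induces a continuous bijection, hence a homeomorphism, from the compact space $([0,1]\times P)/(\{0,1\}\times P)$ onto $M/N$. So we have the suspension isomorphism

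$$
S:H_{q-1}(P)\to H_q(M,N),\qquad S(z)=\phi_*(e\times z).
$$

The path from $0$ to $k=1+\frac j2|W|$ is homotopic, with fixed ends, to the edge $[0,1]$ followed by $j/2$ full turns, counted with sign. By (B), a full turn has class $\sum_w\varepsilon(w)w_*e$. Hence

$$
e_k=e+\frac j2\sum_{w\in W}\varepsilon(w)\,w_*e .
$$

By (1),

$$
(\psi_k)_*S(z)=\phi_*(e_k\times z)=S\Big(z+\frac j2\sum_{w\in W}\varepsilon(w)\,(r_w)_*z\Big).
$$

This is $(*)$.

### Step 3. The trace

For $w\ne1$ the translation $r_w$ has no fixed points, so $L(r_w)=0$. Take alternating traces in $(*)$. Since $S$ shifts dimensions by one and $\psi_k|_N=\mathrm{id}$, additivity gives

$$
L(\psi_k)=\chi(N)-\Big(1+\frac j2\Big)\chi(P).
$$

For $j=0$ this reads $\chi(M)=\chi(N)-\chi(P)$. Therefore

$$
L(\psi_k)=\chi(M)-\frac j2\,\chi(P).\tag{2}
$$

Now $P=\partial D_i$ is an $S^{c_i-1}$-bundle over $N_i$. If some $c_i$ is even, then $\chi(P)=0$, so $L(\psi_k)=\chi(M)$. If both are odd, then $\chi(N_0)=\chi(N_1)=\chi(P)/2$, so $\chi(M)=0$ and $L(\psi_k)=-j\chi(P)/2$.

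### Step 4. The top dimension

Orient $P$ as the boundary of $D_0$, so that $\partial D_1=-P$. Then $\phi:(0,1)\times P\to M\setminus N$ is an orientation preserving diffeomorphism. Hence the nonzero class $S[P]$ is the image of $[M]$ in $H_*(M,N)$, and $(\psi_k)_*$ multiplies it by $\deg\psi_k$.

The involution $\exp v\mapsto\exp(-v)$ of $D_i$ multiplies the orientation by $(-1)^{c_i}$, as its derivative along $N_i$ shows. On the boundary it is $g\gamma(\frac12)\mapsto g\gamma(2i-\frac12)$, which is $r_{s_i}$. So $(r_{s_i})_*[P]=(-1)^{c_i}[P]$. Since $s_0$ and $s_1$ generate $W$, it follows that

$$
\varepsilon(w)(r_w)_*[P]=\delta(w)[P]
$$

for a homomorphism $\delta:W\to\{\pm1\}$ with $\delta(s_i)=(-1)^{c_i-1}$. Applying $(*)$ to $[P]$ gives

$$
\deg\psi_k=1+\frac j2\sum_{w\in W}\delta(w).\tag{3}
$$

If $c_0$ and $c_1$ are both odd, then $\delta$ is trivial and the degree is $1+j|W|/2=k$. Otherwise $\delta$ takes the values $1$ and $-1$ equally often, and the degree is $1$. $\blacksquare$

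Orientability was used only in Step 4, so (2) holds without it.

## 4. Supplement: odd $j$

In [Pü, Theorems 3.1 and 3.4], odd $j$ is also treated, under a condition on the isotropy groups. We use that condition in the weaker form given in [PS]. Only continuity of the map is needed and claimed here.

**Proposition.** *Let $m=|W|/2$, let $j$ be odd, and put $k=jm+1$. Assume $G_{\gamma(1)}\subset G_{\gamma(m+1)}$. Then $\psi_k(g\gamma(t))=g\gamma(kt)$ defines a continuous equivariant map with*

$$
L(\psi_k)=\chi(N_0)-\frac{j+1}2\,\chi(P)
$$

*and*

$$
\deg\psi_k=\begin{cases}
k&\text{if $c_0,c_1$ are odd,}\\
0&\text{if $c_0,c_1$ are even and $m$ is odd,}\\
-1&\text{if $c_0$ is odd, $c_1$ is even and $m\equiv2\bmod4$,}\\
1&\text{otherwise.}
\end{cases}
$$

*Proof.* Since $\gamma(k)=\gamma(m+1)$, the hypothesis and (A) make the formula well defined for $0\le t\le 1$. The resulting map is continuous because $\phi:[0,1]\times P\to M$ is a quotient map. As $2k\equiv2\bmod|W|$, the formula extends to all $t$ as in Step 1.

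The map fixes $N_0$ pointwise. Since $\gamma(m+1)\neq\gamma(1)$, it sends $N_1$ either into $N_0$ or into itself without fixed points. Hence $L(\psi_k|_N)=\chi(N_0)$.

The element $w_\ell=s_1s_0s_1\cdots$, with $\ell$ factors, takes the edge $[0,1]$ to $[\ell,\ell+1]$. Since $k=m+1+\frac{j-1}2|W|$, the computation in Step 2 gives

$$
S^{-1}(\psi_k)_*S=\sum_{\ell=0}^{m}\varepsilon(w_\ell)(r_{w_\ell})_*+\frac{j-1}2\sum_{w\in W}\varepsilon(w)(r_w)_* .
$$

The identity of $W$ occurs with total coefficient $(j+1)/2$. This gives the Lefschetz number as in Step 3.

Now apply the formula to $[P]$. If $\delta$ is trivial, the degree is $m+1+(j-1)m=k$. Otherwise it is $\sum_{\ell=0}^m\delta(w_\ell)$, and the sequence $\delta(w_\ell)$ repeats with period four:

| $c_0$ | $c_1$ | $\delta(w_0),\dots,\delta(w_3)$ |
|---|---|---|
| even | even | $1,-1,1,-1$ |
| odd | even | $1,-1,-1,1$ |
| even | odd | $1,1,-1,-1$ |

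In the last two rows $m$ is even, because $w_{2m}=1$. Summing the first $m+1$ terms gives the stated degrees. $\blacksquare$

If $\chi(P)=0$, this Lefschetz number is $\chi(N_0)$. If $\chi(P)\ne0$, then $\chi(N_0)=\chi(P)/2$, and it is $-j\chi(P)/2$. This agrees with [Pü, Theorem 3.1], where $\chi(P)\neq0$ appears in the equivalent form $\operatorname{rank}G=\operatorname{rank}H$.

In the arXiv versions of [Pü, Theorem 3.4] and [PS, Theorem 2.1], the case of degree $-1$ is stated with the parities of $c_0$ and $c_1$ interchanged. Püttmann's own example confirms the form given here. For $\mathrm{SO}(n+1)$ acting on $\mathbb{CP}^n$ with $n\geq3$ odd and $N_0=\mathbb{RP}^n$, we have $c_0=n$, $c_1=2$ and $|W|=4$. The map $\psi_{-1}$ is complex conjugation, which has degree $-1$.

## References

Theorem numbers refer to the arXiv versions.

[AA] A. V. Alekseevsky and D. V. Alekseevsky, *Riemannian $G$-manifolds with one-dimensional orbit space*, Ann. Global Anal. Geom. 11 (1993), 197–211.

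[BA] J. M. Balado-Alves, *Explicit harmonic self-maps of complex projective spaces*, arXiv:2304.00851.

[GWZ] K. Grove, B. Wilking and W. Ziller, *Positively curved cohomogeneity one manifolds and 3-Sasakian geometry*, J. Differential Geom. 78 (2008), 33–111; arXiv:math/0511464.

[GX] J. Ge and Y. Xie, *Gradient map of isoparametric polynomial and its application to Ginzburg–Landau system*, arXiv:0906.4942.

[HS] H. Hopf and H. Samelson, *Ein Satz über die Wirkungsräume geschlossener Liescher Gruppen*, Comment. Math. Helv. 13 (1941), 240–251.

[LL] E. Laitinen and W. Lück, *Equivariant Lefschetz classes*, Osaka J. Math. 26 (1989), 491–525.

[Mo] P. S. Mostert, *On a compact Lie group acting on a manifold*, Ann. of Math. 65 (1957), 447–455; errata, 66 (1957), 589.

[PS] T. Püttmann and A. Siffert, *Harmonic self-maps of cohomogeneity one manifolds*, Math. Ann. 375 (2019), 247–282; arXiv:1608.08669.

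[PT] C. Peng and Z. Tang, *Brouwer degrees of gradient maps of isoparametric functions*, Sci. China Ser. A 39 (1996), 1131–1139.

[Pü] T. Püttmann, *Cohomogeneity one manifolds and self-maps of nontrivial degree*, Transform. Groups 14 (2009), 225–247; arXiv:0710.3770.

[Wr] P. Wruck, *Axiomatic description of Lefschetz type equivariant homotopy invariants*, arXiv:1301.7308.
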